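# Gröbner bases for powers of linear forms: every characteristic, and more than $n+1$ forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson Kling, Lundqvist, Mohammadi and Orth determined the Gröbner bases of $(x_1^{m_1},\dots,x_n^{m_n},(x_1+\dots+x_n)^k)$ in characteristic zero. We extend this in two directions. First, we give a minimal Gröbner basis in closed form over every field and for every monomial order. Second, in characteristic zero, we determine the reverse lexicographic initial ideal when powers of any number of further linear forms on a rational normal curve are added. For arbitrary powers of the variables and of two general linear forms, we obtain both the reverse lexicographic and the lexicographic initial ideal.

## 1. Known results and new results

Let $K$ be a field of characteristic $p\ge 0$ and let $R=K[x_1,\dots,x_n]$. A monomial order is *ranked* if $x_1>\dots>x_n$. Every order is ranked after renumbering the variables. A monomial is *standard* if it lies outside the initial ideal. We write $a_+=\max(a,0)$, $|s|=\sum s_i$ and $(a)_i=a(a+1)\cdots(a+i-1)$. For positive integers $m_1,\dots,m_n,k$, put
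$$L_j=x_j+\dots+x_n,\qquad I=(x_1^{m_1},\dots,x_n^{m_n},L_1^k).$$

### Previous work

For $p=0$, the main theorem of [JLMO] gives the reduced Gröbner basis of $I$ and shows that it is the same for all ranked orders.

For $p>0$, the known results for general $n$ are numerical. The Hilbert function of $R/I$ can be computed in the Han–Monsky ring [HM] and its graded version [KMRR1]. The weak Lefschetz property of monomial complete intersections was recently classified in [KMRR2] and [La]. For the tensor product of two Jordan blocks, the block sizes [II, GPX] and generators [No, Ba] are known.

For more than $n+1$ forms, Castravet and Tevelev [CT] found generators of the associated Cox ring when the forms lie on a rational normal curve. The Hilbert functions were determined by Sturmfels and Xu [SX] for $n+2$ general forms, and by Laface, Postinghel and Santana Sánchez [LPS] for any number of forms on the curve; see also [BL]. Initial ideals in two variables appear in [DY].

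To my knowledge, the initial ideals for general $n$ have not been determined in either situation.

### Every characteristic

Let
$$N(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+c-1}{i+j-1}$$
be the number of plane partitions in an $a\times b\times c$ box. Given $m,k\ge1$, call an integer $a\in[0,\min(m,k)]$ a *cut* if $N(a,m-a,k-a)\neq0$ in $K$. Both endpoints are cuts. Lemma 1 gives a test for cuts in terms of residues modulo powers of $p$.

For $0\le c<\min(m,k)$, let $a,b$ be the consecutive cuts with $a\le c<b$, and define
$$\lambda(m,k,c)=m+k-a-b\ \ (\ge1),\qquad
h_{m,k,c}(x,y)=\sum_{i=0}^{a}\binom ai\frac{(m-a)_i}{(m+k-2a)_i}\,x^{c-i}y^i .$$
We will show that these rational coefficients are $p$-integral, so they define elements of $K$.

Define *admissible words* $s=(s_1,\dots,s_j)$, their *states* $\kappa(s)$ and polynomials $H_s$ recursively. The empty word is admissible, with $\kappa=k$ and $H=1$. If $s$ is admissible of length $j-1<n$ and $0\le c<\min(m_j,\kappa(s))$, then $sc$ is admissible, with
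$$\kappa(sc)=\lambda(m_j,\kappa(s),c),\qquad H_{sc}=H_s\cdot h_{m_j,\kappa(s),c}(x_j,L_{j+1}).$$
Here $L_{n+1}=0$.

**Theorem A.** *Let $K$ be any field and fix any ranked order.*

1. *The standard monomials of $I$ are the $x^s$ with $s$ admissible of length $n$.*
2. *The powers $x_i^{m_i}$ and the products*
$$g_s=H_s\,L_{j+1}^{\kappa(s)}\qquad(s\text{ admissible of length }j,\ 0\le j<n)$$
*form a Gröbner basis of $I$. The leading term of $g_s$ is $x^sx_{j+1}^{\kappa(s)}$.*
3. *A minimal Gröbner basis is obtained as follows. Keep $x_{j+1}^{m_{j+1}}$ if $m_{j+1}\le\kappa(0^j)$, where $0^j$ is the word of $j$ zeros. Keep $g_s$ if $\kappa(s)<m_{j+1}$ and $\kappa(s)<\kappa(s')$ for every word $s'$ obtained by lowering one positive entry of $s$ by $1$.*
4. *The reduced Gröbner basis is the same for all ranked orders. Its element corresponding to $g_s$ is the polynomial (3.1) in $x_1,\dots,x_j,L_{j+1}$, taken modulo the powers $x_i^{m_i}$.*

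For $p=0$ every integer in range is a cut, so $\kappa(s)=k+\sum_{i\le j}(m_i-1-2s_i)$. The leading monomials of the retained $g_s$ are then the critical monomials of [JLMO].

Theorem A does not follow by reducing the rational basis modulo $p$. For $m=(2,2,2)$ and $k=1$, that basis is $\{L_1,x_2^2,x_2x_3,x_3^2\}$. It is monic and integral, but $x_2x_3\notin I$ when $p=2$. (So the reduction statement in [JLMO, §5.5] needs an extra hypothesis. We do not use it.)

**Example.** For $p=3$, $m=(2,2,2,4,5)$ and $k=1$, part 3 gives the minimal Gröbner basis
$$L_1,\quad x_2^2,\quad x_3^2,\quad x_5^5,\quad (x_2-L_3)L_3,\quad (x_2-L_3)L_4^2,\quad L_4^3,\quad x_4x_5^3 .$$

### More linear forms

Now let $p=0$. Take distinct $z_1,\dots,z_n,b_1,\dots,b_r\in K$ and positive integers $k_1,\dots,k_r$. Put
$$\ell_\nu=\sum_{i=1}^n\frac{x_i}{b_\nu-z_i},\qquad J=(x_1^{m_1},\dots,x_n^{m_n},\ell_1^{k_1},\dots,\ell_r^{k_r}).$$
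These $n+r$ linear forms lie on a rational normal curve. Rescaling variables does not change initial ideals, so $r=1$ is the case of [JLMO].

The case $r=2$ covers every pair $\sum x_i$, $\sum\gamma_ix_i$ with the $\gamma_i$ distinct and nonzero, and hence two general linear forms. To see this, scale the second form so that no $\gamma_i$ is $1$. Then take $b_1=0$, $b_2=1$, $z_i=\gamma_i/(\gamma_i-1)$, and substitute $x_i\mapsto -x_i/z_i$.

**Theorem B.** *Let $p=0$, and let $0\le s_i<m_i$ for all $i$.*

1. *The monomial $x^s$ is standard for $J$ in the reverse lexicographic order if and only if there are integers $w_1\le\dots\le w_n\le|s|$ such that, for every $j$, we have $w_j\ge s_j$ and*
$$jw_j\ \ge\ s_j+2\sum_{i<j}s_i+\sum_{\nu=1}^r(w_j-k_\nu+1)_++\sum_{i<j}(w_j-m_i+1)_++\sum_{i>j}(w_j-w_i+s_i)_+ .\tag{$*_j$}$$
*In particular, the initial ideal does not depend on the $z_i$ and $b_\nu$.*
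2. *If all $m_i\le2$, the same description holds for every ranked order.*
3. *Let $r=2$ and $\delta=\sum(m_i-1)-2|s|$. Then $x^s$ is standard in the lexicographic order if and only if $k_1+\delta\ge1$, $k_2+\delta\ge1$, and $(m_n-1-s_n,\dots,m_1-1-s_1)$ passes the test in part 1 for the exponents $(m_n,\dots,m_1;\,k_1+\delta,k_2+\delta)$.*

The test in part 1 needs no backtracking. Increasing $w_i$ for $i>j$ only weakens $(*_j)$, so one may choose $w_n,w_{n-1},\dots,w_1$ in turn as large as possible.

Part 2 fails without its hypothesis. Take $m=(2,3,2)$, $k_1=k_2=2$, $\ell_1=\sum x_i$ and $\ell_2=\sum\gamma_ix_i$. Modulo $x_1^2$ and $x_3^2$, the quadrics of $J$ are spanned by $\ell_1^2$, whose leading monomial is $x_1x_2$, and by
$$\ell_2^2-\gamma_1\gamma_2\ell_1^2\equiv\gamma_2(\gamma_2-\gamma_1)x_2^2+2\gamma_1(\gamma_3-\gamma_2)x_1x_3+2\gamma_2(\gamma_3-\gamma_1)x_2x_3 .$$
The latter has leading monomial $x_2^2$ in the reverse lexicographic order and $x_1x_3$ in the lexicographic order.

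**Scope.** The closed product formula in Theorem A is for a minimal basis. Passing to the reduced basis involves inverting an explicit unitriangular matrix. For $r\ge2$ we determine initial ideals and construct a triangular basis of the inverse system, but we do not claim a closed formula for the Gröbner basis polynomials.

## 2. Two variables

**Lemma 1.** *Let $p>0$. Then $p\nmid N(a,b,c)$ if and only if, for every power $q$ of $p$, the residues $\bar a,\bar b,\bar c\in[0,q)$ satisfy*
$$\bar a\bar b\bar c=0\quad\text{or}\quad\bar a+\bar b+\bar c\le q\quad\text{or}\quad\bar a+\bar b+\bar c\ge2q .$$

*Proof.* Let $n_q(c)$ count the pairs $(i,j)\in[1,a]\times[1,b]$ with $q\mid i+j+c-1$. Then
$$v_p(N(a,b,c))=\sum_q\bigl(n_q(c)-n_q(0)\bigr).$$
Each difference depends only on the residues modulo $q$, so replace $a,b,c$ by them.

Now $n_q(c)$ is the size of the intersection of the arcs $[1,\bar a]$ and $[1-\bar b-\bar c,-\bar c]$ in $\mathbb Z/q$. It is at least $(\bar a+\bar b-q)_+$, with equality exactly when the arcs are disjoint or cover $\mathbb Z/q$. Equality holds if $\bar a\bar b\bar c=0$, and in particular it holds for $n_q(0)$. So every difference is nonnegative. If $\bar a\bar b\bar c\ne0$, the arcs are disjoint exactly when $\bar a+\bar b+\bar c\le q$, and they cover exactly when $\bar a+\bar b+\bar c\ge2q$. ∎

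The block sizes in the next lemma are known from the binomial determinants of [II], and the permutation in its proof is the Norman involution [GPX]. We give a full proof because we need these particular generators, which are monic in $x$.

**Lemma 2.** *Let $\mu=\min(m,k)$, $\mathfrak a=(x^m,(x+y)^k)$ and $Q=K[x,y]/\mathfrak a$. For $0\le c<\mu$, the polynomial $h_c=h_{m,k,c}$ has $p$-integral coefficients, and $y^{\lambda(m,k,c)}h_c\in\mathfrak a$. As a $K[y]$-module,*
$$Q\cong\bigoplus_{0\le c<\mu}K[y]/(y^{\lambda(m,k,c)}).$$

*Proof.* **Step 1: the shape of the initial ideal.** Take $x>y$. Then $x^\mu\in\operatorname{in}(\mathfrak a)$. For $c<\mu$, let $\lambda_c\ge1$ be least with $x^cy^{\lambda_c}\in\operatorname{in}(\mathfrak a)$. The Hilbert series of the complete intersection $Q$ gives
$$\sum_{c<\mu}(t^c-t^{c+\lambda_c})=\frac{(1-t^m)(1-t^k)}{1-t}=\sum_{c<\mu}(t^c-t^{m+k-1-c}).$$
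Hence $\sigma(c)=m+k-1-c-\lambda_c$ is a permutation of $\{0,\dots,\mu-1\}$.

Since $\lambda_c\ge\lambda_{c+1}$, we have $\sigma(c)\le\sigma(c+1)+1$. If $\sigma(c)=0$, this forces $\sigma(c-1)=1$, $\sigma(c-2)=2$, and so on. Thus $\sigma$ reverses $[0,c]$. Repeating the argument on the remaining entries, we split $[0,\mu)$ into consecutive intervals $[a,b)$, each reversed by $\sigma$. On such an interval $\lambda_c=m+k-a-b$.

**Step 2: the endpoints are the cuts.** Let $0\le a<\mu$ and $d=m+k-1-a$. The standard monomials of degree $d$ are the $x^cy^{d-c}$ with $\sigma(c)<a$. So $\dim Q_d=a$. The integer $a$ is an endpoint exactly when $\sigma$ preserves $[0,a)$. Equivalently, the $a$ smallest monomials $x^cy^{d-c}$, $c<a$, form a basis of $Q_d$.

The space $\mathfrak a_d$ is spanned by the multiples of $x^m$ and by the polynomials $x^iy^{m-1-a-i}(x+y)^k$ with $0\le i<m-a$. Their coefficients at $x^{a+j}y^{d-a-j}$ form the matrix
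$$M=\left(\binom{k}{a+j-i}\right)_{0\le i,j<m-a}.$$
The condition above therefore says that $M$ is invertible over $K$. By the dual Jacobi–Trudi identity and MacMahon's formula, $\det M=N(a,m-a,k-a)$ [St, §§7.16, 7.21]. So the endpoints are the cuts, and $\lambda_c=\lambda(m,k,c)$.

**Step 3: the polynomials.** Let $a<\mu$ be a cut, and keep $d$ as above. Then $M$ is invertible over $\mathbb Z_{(p)}$, which we read as $\mathbb Q$ if $p=0$. So the ideal $(x^m,(x+y)^k)$ of $\mathbb Z_{(p)}[x,y]$ contains an element
$$g=x^ay^{d-a}+\sum_{c<a}\alpha_cx^cy^{d-c}.$$
By Step 2 it is the only element of this form in the ideal, both over $\mathbb Q$ and over $K$.

Over $\mathbb Q$, consider the classical Padé integral
$$\int_0^y(x+\tau)^a\,\tau^{m-1-a}\,(y-\tau)^{k-1-a}\,d\tau ,$$
and split it at $\tau=-x$. The substitution $\tau=-x\theta$ shows that the first part is divisible by $x^m$. The substitution $\tau=-x+(x+y)\theta$ shows that the second is divisible by $(x+y)^k$. Expanding $(x+\tau)^a$ evaluates the integral as $\mathrm B(m-a,k-a)\,y^{d-a}h_a$, where $\mathrm B$ is the beta function. Hence $g=y^{d-a}h_a$, and $h_a$ is $p$-integral.

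Over $K$, take a homogeneous element of $\mathfrak a$ with leading term $x^ay^{\lambda_a}$. It has the form $y^{\lambda_a}h$, where $h$ is a form of degree $a$ that is monic in $x$. Since $\lambda_a\le d-a$, uniqueness gives $y^{d-a}h=g$, so $h=h_a$. For $c$ in the interval starting at $a$, we have $h_c=x^{c-a}h_a$ and $\lambda_c=\lambda_a$. Thus $y^{\lambda_c}h_c\in\mathfrak a$.

Finally, $h_c$ is monic of degree $c$ in $x$, so $h_0,\dots,h_{\mu-1}$ generate $Q$ over $K[y]$. The resulting surjection $\bigoplus K[y]/(y^{\lambda_c})\to Q$ is an isomorphism because $\sum\lambda_c=\dim Q$. ∎

## 3. Proof of Theorem A

**Parts 1 and 2.** We have $g_\emptyset=L_1^k\in I$. Let $sc$ be admissible of length $j<n$. Lemma 2 with $(x,y)=(x_j,L_{j+1})$ gives
$$g_{sc}\in H_s\cdot(x_j^{m_j},L_j^{\kappa(s)})\subseteq(x_j^{m_j},g_s).$$
By induction, every $g_s$ lies in $I$.

In any ranked order, $h_{m,\kappa,c}(x_i,L_{i+1})$ has leading term $x_i^c$. So $g_s$ has leading term $x^sx_{j+1}^{\kappa(s)}$ when $s$ has length $j$.

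Suppose $v\in\mathbb N^n$ is not admissible, and let $s$, of length $j$, be its longest admissible prefix. Then $v_{j+1}\ge\min(m_{j+1},\kappa(s))$. So $x^v$ is divisible by $x_{j+1}^{m_{j+1}}$ or by the leading term of $g_s$. Parts 1 and 2 follow once we show that $\dim R/I$ equals the number of admissible words of length $n$.

Make $A=K[x_2,\dots,x_n]/(x_2^{m_2},\dots,x_n^{m_n})$ a $K[y]$-algebra by $y\mapsto L_2$. Lemma 2 gives
$$R/I\ \cong\ \frac{K[x_1,y]}{(x_1^{m_1},(x_1+y)^k)}\otimes_{K[y]}A\ \cong\bigoplus_{0\le c<\min(m_1,k)}A\big/L_2^{\lambda(m_1,k,c)}A .$$
For $n=1$ each summand is $K$. For $n>1$, by induction, the dimension of the summand indexed by $c$ is the number of admissible words of length $n$ beginning with $c$. This proves the count.

**Part 3.** A nonstandard monomial is a minimal generator exactly when dividing it by any one of its variables gives a standard monomial. Admissible words can be extended by zeros, and divisors of standard monomials are standard. So the words $s'$ in the statement are admissible.

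By part 1, $x_{j+1}^{m_{j+1}-1}$ is standard exactly when $m_{j+1}\le\kappa(0^j)$. If $\kappa(s)\ge m_{j+1}$, the leading term of $g_s$ is divisible by $x_{j+1}^{m_{j+1}}$, so $g_s$ can be dropped. If $\kappa(s)<m_{j+1}$, then $x^sx_{j+1}^{\kappa(s)-1}$ is standard, and $x^{s'}x_{j+1}^{\kappa(s)}$ is standard exactly when $\kappa(s)<\kappa(s')$. The retained elements have distinct leading terms, so they form a minimal basis.

**Part 4.** The standard monomials do not depend on the ranked order, so neither does the reduced basis.

Fix a retained $g_s$, with $s$ of length $j$, and put $d=|s|+\kappa(s)$. Work in the polynomial ring $K[x_1,\dots,x_j,y]\subseteq R$, where $y=L_{j+1}$, ordered lexicographically. For $v\in\mathbb N^j$ with $|v|\le d$, put $M_v=x^vy^{d-|v|}$. Call $v$ *good* if it is admissible and $d-|v|<\kappa(v)$, and *bad* otherwise. Note that $s$ is bad.

For bad $v$, define $G_v\in I$ as follows. If some $v_i\ge m_i$, take $G_v=M_v$. Otherwise let $v'$ be the longest admissible prefix of $v$, and let $G_v$ be the monomial multiple of $g_{v'}$ with leading term $M_v$.

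Let $C$ be the square matrix of coefficients of the bad monomials in the $G_v$. It is unitriangular. Put
$$\hat g_s=\sum_{v\text{ bad}}(C^{-1})_{s,v}\,G_v .\tag{3.1}$$
Then $\hat g_s\in I$ is $M_s$ plus a combination of good $M_v$.

Expand $y=L_{j+1}$ and discard multiples of the $x_i^{m_i}$. A remaining monomial has the form $x^v\omega$, where $\omega$ involves only $x_{j+1},\dots,x_n$. Either $\deg\omega<\kappa(v)$, or $v=s$ and $\deg\omega=\kappa(s)$. By part 1, $x^v\omega$ is standard exactly when $\omega$ is standard for
$$(x_{j+1}^{m_{j+1}},\dots,x_n^{m_n},L_{j+1}^{\kappa(v)}).$$
In degrees at most $\kappa(v)$, this ideal is spanned by the multiples of the pure powers and the single element $L_{j+1}^{\kappa(v)}$. So the only nonstandard monomial remaining is $x^sx_{j+1}^{\kappa(s)}$, and we have obtained the reduced basis element. ∎

## 4. Proof of Theorem B

From now on $p=0$. The determinants used below, and the idea of projecting from a point of the curve, come from [CT]; this projection is also used in [LPS]. The count of zeros in Lemma 3 is in the style of the functional models of [FS]. We project along the whole coordinate flag and record one integer $w_j$ at each step. The proof uses no results from these papers.

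### 4.1. Setup

Let $x_i$ act on $K[y_1,\dots,y_n]$ as $\partial/\partial y_i$, and write $\circ$ for this action. The orthogonal complement $J_d^\perp$ consists of the forms of degree $d$ killed by the generators of $J$. For any monomial order, transferred to the $y_i$:

> $x^s$ is standard if and only if $y^s$ is the smallest monomial of some nonzero $F\in J_{|s|}^\perp$.

Indeed, if a form $g$ has leading monomial $x^s$ and $F$ has smallest monomial $y^s$, then $g\circ F\ne0$. So smallest monomials are standard, and in degree $d$ both sets have $\dim(R/J)_d$ elements.

For $0\le j\le n$, put $P_j=K[y_1,\dots,y_j]$ and
$$e_j(t)=\sum_{i\le j}x_i\prod_{l\le j,\ l\ne i}(t-z_l).$$
For $i\le j$, the form $e_j(z_i)$ is a nonzero multiple of $x_i$. Also $e_n(b_\nu)$ is a nonzero multiple of $\ell_\nu$, and
$$e_j(t)=(t-z_j)\,e_{j-1}(t)+x_j\prod_{l<j}(t-z_l).\tag{4.1}$$

A *bound* is a function $u:K\to\mathbb N\cup\{\infty\}$ that is finite at only finitely many points. Let $W_j(d,u)$ be the space of forms $F\in P_j$ of degree $d$ such that $e_j(z)^{u(z)+1}\circ F=0$ whenever $u(z)<\infty$.

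The *width* of a nonzero form $F\in P_j$ is the largest $w$ such that $e_j(t)^w\circ F\neq0$ in $P_j[t]$. Put
$$\Phi_j(d,u,w)=(j+1)w-2d-\sum_{z\in K}(w-u(z))_+ .$$

If $u(z_j)=a\le w$, let $\bar u$ be obtained from $u$ by changing its value at $z_j$ to $w-a$. Direct substitution gives
$$\Phi_{j-1}(d-a,\bar u,w)=\Phi_j(d,u,w).\tag{4.2}$$

Given $s$ and integers $w_i\ge s_i$, put $d_j=s_1+\dots+s_j$. Define bounds $u_j$ by
$$u_j(b_\nu)=k_\nu-1,\qquad u_j(z_i)=\begin{cases}m_i-1&i<j,\\ s_j&i=j,\\ w_i-s_i&i>j,\end{cases}$$
with value $\infty$ elsewhere. Then $(*_j)$ says exactly that $\Phi_j(d_j,u_j,w_j)\ge0$.

We always form $\bar u_j$ using $w=w_j$. Then $\bar u_1=u_0$. For $j\geq2$, the bounds $\bar u_j$ and $u_{j-1}$ can differ only at $z_{j-1}$, where their values are $m_{j-1}-1\ge s_{j-1}$.

### 4.2. Necessity of the inequalities

**Lemma 3.** *If $0\ne F\in W_j(d,u)$ has width $w$, then $\Phi_j(d,u,w)\ge0$.*

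*Proof.* Write $e=e_j$ and consider
$$f=e(t)^w\,e(t_1)\cdots e(t_{d-w})\circ F\ \in K[t,t_1,\dots,t_{d-w}].$$
This is nonzero, because $e(t)^w\circ F\neq0$ and the values of $e$ span $x_1,\dots,x_j$. Its degree in $t$ is at most $(j-1)w$.

We have $e(t)^{w+1}\circ F=0$, and differentiating in $t$ gives $e(t)^we'(t)\circ F=0$. So $f$ and $\partial f/\partial t_i$ vanish at $t_i=t$. Hence $(t-t_i)^2$ divides $f$ for each $i$.

For $z\in K$, write $e(t)=e(z)+(t-z)\tilde e(t)$ and expand $e(t)^w$. Terms containing $e(z)^{u(z)+1}$ kill $F$, so $(t-z)^{(w-u(z))_+}$ divides $f$.

These factors are pairwise coprime. Therefore $(j-1)w\ge2(d-w)+\sum_z(w-u(z))_+$. ∎

**Lemma 4.** *Let $F\in W_j(d,u)$ have width $w$ and degree exactly $a=u(z_j)$ in $y_j$. Then $a\le w$, and $G=x_j^a\circ F$ is a nonzero element of $W_{j-1}(d-a,\bar u)$ of width at most $w$.*

*Proof.* Since $e_j(z_j)^a\circ F\ne0$, we have $a\le w$. Clearly $0\ne G\in P_{j-1}$. By (4.1), $e_j(t)$ acts on $P_{j-1}$ as $(t-z_j)e_{j-1}(t)$. This gives the width bound and the conditions at all $z\ne z_j$.

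Next expand $e_j(t)^{w+1}\circ F=0$ using (4.1). Only terms with at most $a$ factors $x_j$ survive. Divide by $(t-z_j)^{w+1-a}$ and set $t=z_j$. What remains is a nonzero scalar times $e_{j-1}(z_j)^{w+1-a}\circ G$, which must therefore vanish. ∎

Suppose $y^s$ is the smallest monomial of $F\in J_{|s|}^\perp$ in the reverse lexicographic order. Put $F_n=F$ and $F_{j-1}=x_j^{s_j}\circ F_j$. By the definition of this order, $F_j$ is a nonzero form in $P_j$ of degree exactly $s_j$ in $y_j$. Let $w_j$ be its width.

We have $F_n\in W_n(d_n,u_n)$ and $w_n\le|s|$. Lemma 4 and descending induction give $F_j\in W_j(d_j,u_j)$, $s_j\le w_j$ and $w_{j-1}\le w_j$. Lemma 3 now gives $(*_j)$.

### 4.3. Hankel determinants

For a polynomial $f\in K[t]$ of degree less than $j$, define the linear form
$$[f]_j=\sum_{i\le j}\frac{f(z_i)\,y_i}{\prod_{l\le j,\ l\ne i}(z_i-z_l)} .$$
Lagrange interpolation gives $e_j(z)\circ[f]_j=f(z)$. Also $[(t-z_j)f]_j=[f]_{j-1}$ when $\deg f<j-1$.

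A *$j$-block of degree $c\ge0$* is a set $T\subset K$ with $|T|=j+1-2c$. For such a set, put
$$\pi_T=\prod_{z\in T}(t-z),\qquad D^j_T=\det\bigl([t^{a+b}\pi_T]_j\bigr)_{0\le a,b<c}.$$
This is a form of degree $c$ in $P_j$, equal to $1$ if $c=0$. It has the following properties.

**(D1)** For all $z$ we have $e_j(z)^2\circ D^j_T=0$. If $z\in T$, then $e_j(z)\circ D^j_T=0$.

**(D2)** Let $T$ be a $(j-1)$-block of degree $c$. If $z_j\notin T$, then $D^j_{T\cup\{z_j\}}=D^{j-1}_T$. If $z_j\in T$, then $T\setminus\{z_j\}$ is a $j$-block of degree $c+1$, and $x_j\circ D^j_{T\setminus\{z_j\}}$ is a nonzero scalar times $D^{j-1}_T$.

**(D3)** Let $T$ be a $j$-block of degree $c$, let $z\in T$, and let $Z$ be a set of at least $c+1$ points outside $T$. Then $D^j_T$ is a linear combination of the forms $D^j_{(T\setminus\{z\})\cup\{z'\}}$ with $z'\in Z$.

To prove (D1) and (D2), replace $t^{a+b}$ by $(t-z)^{a+b}$ in the determinant. These are unitriangular row and column operations, so the determinant is unchanged. Now $e_j(z)$ kills every entry except the upper left one, which it sends to $\pi_T(z)$. For $c\ge1$ this gives
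$$e_j(z)\circ D_T^j=\pi_T(z)\,\det\bigl([(t-z)^{a+b+2}\pi_T]_j\bigr)_{0\le a,b<c-1}.$$
Both properties follow from this formula and $[(t-z_j)f]_j=[f]_{j-1}$.

For (D3), replace the root $z$ of $\pi_T$ by an indeterminate. The determinant has degree at most $c$ in that indeterminate, so Lagrange interpolation applies.

Say that a list of sets $T_1,\dots,T_w$ *covers* $u$ if each $z\in K$ lies in at least $w-u(z)$ of them. Let $U_j(d,u,w)$ be the span of the products $D^j_{T_1}\cdots D^j_{T_w}$ of degree $d$ whose blocks cover $u$. By (D1) and the Leibniz rule,
$$U_j(d,u,w)\subseteq W_j(d,u).$$

**Lemma 5.** *If $w'\le w$ and $\Phi_j(d,u,w)\ge0$, then $U_j(d,u,w')\subseteq U_j(d,u,w)$.*

*Proof.* Temporarily allow finite *oversized* sets $T$, meaning $|T|>j+1$. Give them degree $0$ and put $D^j_T=1$. Given one of the products spanning $U_j(d,u,w')$, append $w-w'$ oversized sets containing all points where $u$ is finite. The new list covers $u$.

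We show, by induction on $\sum|T_\alpha|$, that the product of any covering list of $w$ blocks and oversized sets of total degree $d$ lies in $U_j(d,u,w)$. This is clear if no set is oversized. Otherwise,
$$\sum_\alpha|T_\alpha|>(j+1)w-2d\ge\sum_z(w-u(z))_+ .$$
So some point $z$ lies in more than $(w-u(z))_+$ of the sets.

If $z$ lies in an oversized set, delete it from that set. If not, choose a block $T$ containing $z$, say of degree $c$, and an oversized set $T'$. Then $|T'\setminus T|\ge2c+1$. Apply (D3) with $Z=T'\setminus T$, and in the term indexed by $z'$ delete $z'$ from $T'$.

In both cases each new list has lost one occurrence of $z$, and every other point occurs as often as before. So it still covers $u$, and the induction applies. ∎

**Lemma 6.** *Let $u(z_j)=a\le w$. Every $G\in U_{j-1}(d-a,\bar u,w)$ equals $x_j^a\circ F$ for some $F\in U_j(d,u,w)$.*

*Proof.* We may assume $G$ is a single product. The point $z_j$ lies in at least $w-\bar u(z_j)=a$ of its blocks. Using (D3) to replace surplus occurrences of $z_j$ by other points, we may assume it lies in exactly $a$ blocks.

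Delete $z_j$ from those $a$ blocks and add it to the other $w-a$. The resulting $j$-blocks have total degree $d$ and cover $u$. By (D1) and (D2), $x_j^a$ sends their product to a nonzero scalar times $G$. ∎

### 4.4. Sufficiency of the inequalities

Let $w_1,\dots,w_n$ be as in part 1. Put $w_0=0$ and $F_0=1\in U_0(0,u_0,0)$. Suppose we have constructed $F_{j-1}\in U_{j-1}(d_{j-1},u_{j-1},w_{j-1})$. Then
$$F_{j-1}\in U_{j-1}(d_{j-1},\bar u_j,w_{j-1})\subseteq U_{j-1}(d_{j-1},\bar u_j,w_j).$$
The membership holds because $u_{j-1}\le\bar u_j$. The inclusion follows from $(*_j)$, (4.2) and Lemma 5.

Lemma 6 gives $F_j\in U_j(d_j,u_j,w_j)$ with $x_j^{s_j}\circ F_j=F_{j-1}$. Since $u_j(z_j)=s_j$, the form $F_j$ has degree at most $s_j$ in $y_j$. Its smallest monomial in the reverse lexicographic order is therefore $y_j^{s_j}$ times that of $F_{j-1}$.

Finally, $F_n\in W_n(d_n,u_n)\subseteq J_{|s|}^\perp$ has smallest monomial $y^s$. This proves part 1.

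### 4.5. Proof of part 2

Let $T$ be a $j$-block of degree $c$. The Cauchy–Binet formula gives
$$D^j_T=\sum_{\substack{S\subseteq\{1,\dots,j\}\\|S|=c}}\ \prod_{\substack{i<i'\\ i,i'\in S}}(z_i-z_{i'})^2\ \prod_{i\in S}\frac{\pi_T(z_i)\,y_i}{\prod_{l\le j,\ l\ne i}(z_i-z_l)} .$$
If $c\ge1$, at least $2c-1\ge c$ of the points $z_1,\dots,z_j$ lie outside $T$. So in every ranked order, the smallest monomial of $D^j_T$ is the product of the last $c$ variables $y_i$ with $i\le j$ and $z_i\notin T$. A single product of determinants therefore has the same smallest monomial in all ranked orders.

Assume all $m_i\le2$. We modify §4.4 so that every $F_j$ is a single product. In passing from $F_{j-1}$ to $F_j$, sums arise only when (D3) replaces a point $z$ of a $(j-1)$-block $T$. This point is never one of $z_1,\dots,z_{j-1}$:

- In Lemma 6 it is $z_j$.
- In Lemma 5, a point with $u(z)\le1$ that lies in more than $w-u(z)$ sets lies in all of them. It then lies in an oversized set and is simply deleted.

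There are at least $c+1$ candidates $z'$ to replace $z$. Choose one that is not among the $c$ points $z_i$ whose variables occur in the smallest monomial of $D_T^{j-1}$, and keep only that term. Its list still covers the bound, and its smallest monomial is unchanged. The last step of Lemma 6 then multiplies the reverse lexicographically smallest monomial by $y_j^{s_j}$.

So whenever $x^s$ is standard in the reverse lexicographic order, $y^s$ is the smallest monomial of a single product in $J_{|s|}^\perp$. Hence $x^s$ is standard in every ranked order. All orders have $\dim R/J$ standard monomials, so the sets coincide.

### 4.6. Proof of part 3

Normalize $\ell_1=\sum x_i$ and $\ell_2=\sum\gamma_ix_i$, with the $\gamma_i$ distinct and nonzero. Let $d=|s|$. A form $F$ of degree $d$ is killed by $\ell_\nu^{k_\nu}$ exactly when it vanishes to order at least $d-k_\nu+1$ at the coefficient vector of $\ell_\nu$. This is seen by taking coordinates in which $\ell_\nu$ is a variable.

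Apply the Cremona transformation
$$F\longmapsto F^*=y_1^{m_1-1}\cdots y_n^{m_n-1}\,F(1/y_1,\dots,1/y_n).$$
It is an involution on polynomials of degree less than $m_i$ in each $y_i$, and it sends degree $d$ to degree $d+\delta$. The order of vanishing of $F$ at a point with nonzero coordinates equals that of $F^*$ at the coordinatewise inverse point.

If some $k_\nu+\delta\le0$, the required order of vanishing exceeds the degree of $F^*$, so $J_d^\perp=0$. Otherwise, $F\mapsto F^*$ identifies $J_d^\perp$ with $(J^*)_{d+\delta}^\perp$, where
$$J^*=\Bigl(x_1^{m_1},\dots,x_n^{m_n},\ \bigl(\textstyle\sum x_i\bigr)^{k_1+\delta},\ \bigl(\sum\gamma_i^{-1}x_i\bigr)^{k_2+\delta}\Bigr).$$

The lexicographically smallest monomial of $F$ minimizes the exponent of $y_1$, then that of $y_2$, and so on. Its image in $F^*$ maximizes these exponents in turn. It is therefore the smallest monomial of $F^*$ in the reverse lexicographic order with $y_n>\dots>y_1$. Applying part 1 to $J^*$ with the variables reversed completes the proof. ∎

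**Remark.** For each reverse lexicographic standard monomial $x^v$ of degree $d$, §4.4 constructs a form $F_v\in J_d^\perp$ with smallest monomial $y^v$. A reduced Gröbner basis element $g=x^s-\sum c_vx^v$ of degree $d$ is then the solution of the triangular system $g\circ F_v=0$.
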